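\documentclass[a4paper]{scrartcl}

\usepackage[english]{babel}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{lemma}{Lemma}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{proposition}[lemma]{Proposition}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\gs}[2]{\left[\begin{smallmatrix}{#1}\\{#2}\end{smallmatrix}\right]}
\newcommand{\gn}[2]{\gs{#1}{#2}_q}
\newcommand{\Bb}{\overline{B}}
\newcommand{\R}{\mathcal{R}}

\title{The tightness of the LMRD bounds for constant dimension codes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Etzion and Silberstein, Heinlein, and Kurz bounded the size of a code of $k$-dimensional subspaces of $\F_q^v$ with minimum distance $d$ that contains a lifted maximum rank distance code.
We show that, for large $v$, their bound is attained if and only if $k\le d$.
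For $k=d-1$ an explicit code attains it for all $q$ and $v$.
For $k>d$ we improve the bound for all $q$ and $v$ and prove that it is asymptotically exact.

\smallskip
\noindent\textbf{Keywords:}
Constant dimension codes, lifted maximum rank distance bound, subspace polynomials, hypergraph matchings.
\end{abstract}

\section{Introduction}\label{sec:intro}

Let $q$ be a prime power and $V\cong\F_q^v$.
We write $\gs{V}{k}$ for the set of $k$-dimensional subspaces ($k$-spaces) of $V$, $\gn{v}{k}$ for its size, and $[x]_q=(q^x-1)/(q-1)$.
Two $k$-spaces have subspace distance $d_S(U,W)=2(k-\dim(U\cap W))$, see \cite{KK}.
A $(v,N,d;k)_q$ constant dimension code (CDC) consists of $N$ elements of $\gs{V}{k}$ at pairwise distance at least $d$, and $A_q(v,d;k)$ is the largest possible $N$.
Throughout, $d$ is even, $2\le d/2\le k\le v/2$, and
\[
\delta=d/2,\qquad n=v-k,\qquad t=k-\delta+1,\qquad \Lambda=\lfloor k/\delta\rfloor .
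\]
A set of $k$-spaces has minimum distance at least $d$ iff no $t$-space lies in two of its members.

A maximum rank distance (MRD) code of $k\times n$ matrices with rank distance $\delta$ has $q^{nt}$ elements \cite{Gab}.
The row spaces of the matrices $(I_k\mid A)$, with $A$ in such a code, form a $(v,q^{nt},d;k)_q$ CDC, called a lifted MRD code (LMRD) \cite{SKK}.
Many good CDCs arise by adding codewords to an LMRD, and one would like to know how many can be added.
Following \cite{KurzNote}, let $B_q(v_1,v_2,d;k)$ be the largest size of a CDC of $k$-spaces in $\F_q^{v_1}$ with distance $d$ whose codewords meet a fixed $v_2$-space in dimension at least $\delta$.
The largest CDC containing a given LMRD has size exactly
\[
q^{nt}+B,\qquad\text{where } B=B_q(v,n,d;k),
\]
see Lemma~\ref{lem:layers}.

Etzion and Silberstein \cite[Theorems~10 and~11]{ES} bounded $B$ for $d=2k-2$ and for $d=k$.
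Heinlein \cite[Proposition~1]{Hei} covered all $k<3d/2$, that is, $\Lambda\le2$.
Kurz \cite{KurzLMRD}, \cite[Corollary~4.2]{KurzNote} removed this restriction.
His result, which agrees with the earlier ones where they apply, is $B\le\Bb$ with
\begin{equation}\label{eq:kurz}
\Bb=\sum_{l=1}^{\Lambda-1}\gn{n}{l\delta}\kappa_{l\delta}+A_q(n,(\Lambda+1)d-2k;\Lambda\delta),
\qquad
\kappa_i=q^{(n-i)(t-i)}\frac{\gn{k}{t-i}}{\gn{k-i}{t-i}} .
\end{equation}

Equality is trivial for $d=2k$ and for $v<3d/2$.
It is shown in \cite{ES} for $(d,k)=(4,3)$ when $q$ is large in terms of $v$ and for $(v,d,k)=(8,4,4)$.
It is shown in \cite{Hei} for two series with $v=3d/2$ and, by computer, for $(q,v,d,k)=(2,10,6,5)$.
For $k<d$, Kurz proved $B_q(v_1,v_2,d;k)=A_q(v_2,2(d-k);\delta)$ if $v_1\ge kv_2$, and he conjectured that $v_1\ge v_2+2$ is enough if $d=2k-2$ \cite[Proposition~4.5 and Conjecture~4.6]{KurzNote}.
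Alfarano, Neri, and Toesca \cite{ANT} recently gave further sufficient conditions.
Their direct sum construction also needs $v_1-v_2$ to grow with $v_2$, whereas $v_1-v_2=k$ in the LMRD problem.

Our main result is the following.

\begin{proposition}\label{prop:main}
Let $2\le d/2\le k\le v/2$.
\begin{enumerate}
\item[(a)] If $k=d-1$, then for all $q$ and $v$ an explicit code gives
\[B=\Bb=\gn{v-k}{d/2}.\]
\item[(b)] If $k\le d$, then $B=\Bb$ for all $v\ge v_0(q,k)$. That is, for these $v$,
\[
B=\begin{cases}
A_q(v-k,2(d-k);d/2)&\text{if } k<d,\\[1mm]
\gn{v-k}{d/2}q^{v-k-d/2}(q^{d/2}+1)+A_q(v-k,d;k)&\text{if } k=d.
\end{cases}
\]
\item[(c)] If $k>d$, then for all $q$ and $v$
\[
B\le\Bb-\gn{n}{\delta}\frac{q^{n(k-d-1)}}{2[\delta+1]_q}<\Bb-1 .
\]
On the other hand, $B\ge(1-q^{-\varepsilon n})\Bb$ for some $\varepsilon=\varepsilon(q,k)>0$ and all $v\ge v_0(q,k)$.
\item[(d)] If $k\ge d$, then for all $q$ and $v$ an explicit code gives $B\ge(1-4q^{-\delta})\Bb$.
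\end{enumerate}
\end{proposition}

The proof also establishes Kurz's conjecture for large $v_2$, and we observe that the conjecture fails for some small $v_2$.
Parts (a) and (d) and the upper bound in (c) are elementary.
The other statements use a hypergraph matching theorem of Delcourt and Postle \cite{DP}, and we give no explicit value for $v_0$.

Section~\ref{sec:prelim} provides the tools, and Section~\ref{sec:upper} contains the improved upper bound.
We extend an LMRD by means of subspace polynomials in Section~\ref{sec:poly} and by means of hypergraph matchings in Section~\ref{sec:match}.
These results are combined in Section~\ref{sec:proof}, where we also discuss the conjecture.
Section~\ref{sec:sizes} lists code sizes for small parameters, and Section~\ref{sec:conclusion} states what remains open.

\section{Preliminaries}\label{sec:prelim}

The constants in $O(\cdot)$ and $\Theta(\cdot)$, and the meaning of ``$n$ large'', depend only on $q$ and $k$.
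We often use $\gn{a}{b}\ge q^{b(a-b)}$ and
\begin{equation}\label{eq:ratio}
q^{x-y}\le\frac{q^x-1}{q^y-1}\le 2q^{x-y}\qquad(x\ge y\ge1).
\end{equation}

Let $\Gamma$ be the $n$-space of all vectors whose first $k$ coordinates vanish, and write $V=K\oplus\Gamma$.
The \emph{type} of a subspace $U$ is $\dim(U\cap\Gamma)$.
For $Z\le\Gamma$, $R\le K$, and $f\in\Hom(K,\Gamma)$ put
\[
\langle Z,R,f\rangle=Z+\{p+f(p)\mid p\in R\}.
\]
Every subspace of $V$ has this form, with $Z$ and $R$ unique, and
\begin{equation}\label{eq:incl}
\langle Z,R,f\rangle\le\langle Y,P,f'\rangle
\iff Z\le Y,\ \ R\le P,\ \ (f-f')(R)\le Y .
\end{equation}
In particular, a subspace of dimension $a+b$ and type $a$ has $\gn{a}{j}\gn{b}{r}q^{(a-j)r}$ subspaces of dimension $j+r$ and type $j$.

Let $i\ge t$ and let $E\subseteq\gs{\Gamma}{i}$ be a CDC with distance $2(i-t+1)$, so that no $t$-space lies in two codewords.
Counting the $t$-spaces through a $j$-space $Z\le\Gamma$ with $0\le j\le t$ gives
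\begin{equation}\label{eq:packing}
\#\{Y\in E\mid Z\le Y\}\le\gn{n-j}{t-j}\Big/\gn{i-j}{t-j}\le(2q^{n-i})^{t-j}.
\end{equation}

\begin{lemma}[cf.\ \cite{ES,Hei,KurzNote}]\label{lem:layers}
Two $k$-spaces whose types differ by at least $\delta$ have distance at least $d$.
If a CDC $C$ with distance $d$ contains an LMRD $M$, then all codewords in $C\setminus M$ have type at least $\delta$.
\end{lemma}
\begin{proof}
If $U$ and $U'$ have types $i$ and $i'\ge i+\delta$, then $U\cap U'$ has type at most $i$ and its image in $V/\Gamma$ has dimension at most $k-i'$.
So $\dim(U\cap U')\le k-\delta$.
The codewords of $M$ have type $0$ and cover $q^{nt}\gn{k}{t}$ distinct $t$-spaces, which are all $t$-spaces of type $0$.
Every $k$-space of type less than $\delta$ contains one of them.
\end{proof}

Hence CDCs of types $\delta,2\delta,\ldots,\Lambda\delta$ can be constructed separately and then joined to any LMRD.
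Note that $t\le\Lambda\delta\le k$, and that $\delta\le l\delta\le k-\delta$ for $1\le l<\Lambda$.

Let $\R$ be the ring of $q$-polynomials $\sum_e a_ex^{q^e}$ over $\F_{q^n}$.
The product is composition, and $\deg$ denotes the $q$-degree.
We use the following classical facts \cite{Ore1,Ore2}.
Degrees add under products, and $\R$ embeds into a skew field.
The roots of $f\ne0$ in $\F_{q^n}$ form an $\F_q$-space of dimension at most $\deg f$.
For an $\F_q$-subspace $Y\le\F_{q^n}$, the subspace polynomial $L_Y=\prod_{y\in Y}(x-y)$ is a monic element of $\R$ of degree $\dim Y$.
An element of $\R$ vanishes on $Y$ iff it lies in $\R L_Y$, and $\R L_Y+\R L_{Y'}=\R L_{Y\cap Y'}$.

Hypergraphs may have multiple edges.
The codegree of two distinct vertices is the number of edges containing both.
The next lemma is the special case of the cited results in which no submatchings are forbidden.

\begin{lemma}[{\cite[Theorem~1.16 and Corollary~1.17]{DP}}]\label{lem:DP}
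For every integer $r\ge2$ and every $\beta\in(0,1)$ there are $D_0$ and $\alpha>0$ such that the following holds for $D\ge D_0$.
Let $H$ be a hypergraph with edges of size at most $r$ and codegrees at most $D^{1-\beta}$.
\begin{enumerate}
\item[(i)] Suppose that the vertex set is a disjoint union $\mathcal A\cup\mathcal B$ and that each edge has exactly one vertex in $\mathcal A$.
If all degrees in $\mathcal A$ are at least $(1+D^{-\alpha})D$ and all degrees in $\mathcal B$ are at most $D$, then some matching covers $\mathcal A$.
\item[(ii)] If $H$ has $m$ edges and all degrees are at most $D$, then $H$ has a matching of size at least $(1-D^{-\alpha})m/D$.
\end{enumerate}
\end{lemma}

We apply (i) in the following form.

\begin{lemma}\label{lem:select}
Let $c\ge2$ be an integer and let $n$ be large in terms of $q$ and $c$.
Let $\mathcal A$ and $\mathcal B$ be finite sets.
For $a\in\mathcal A$ let $X_a$ be a random subset of $\mathcal B$ of size at most $c$, such that all probabilities $\Pr[X_a=X]$ have a common denominator $N\le q^{cn}$.
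Suppose that for all $a\in\mathcal A$ and all $b\ne b'$ in $\mathcal B$
\[
\sum_{a'\in\mathcal A}\Pr[b\in X_{a'}]\le1-\frac1c,\qquad
\Pr[b\in X_a]\le cq^{-n},\qquad
\sum_{a'\in\mathcal A}\Pr[b,b'\in X_{a'}]\le cq^{-n}.
\]
Then one can choose a possible value of each $X_a$ so that the chosen sets are pairwise disjoint.
\end{lemma}
\begin{proof}
After multiplying $N$ by $q^n$ we have $q^n\le N\le q^{(c+1)n}$.
Take $N\Pr[X_a=X]$ copies of the edge $\{a\}\cup X$ for all $a$ and $X$.
The degrees in $\mathcal A$ equal $N$, and those in $\mathcal B$ are at most $D=\lceil(1-1/c)N\rceil$.
The codegrees are at most $cNq^{-n}\le cN^{1-1/(c+1)}\le D^{1-1/(c+2)}$.
Now apply Lemma~\ref{lem:DP}(i).
\end{proof}

\section{An improved bound on CDCs containing LMRDs}\label{sec:upper}

We combine Kurz's count of $t$-spaces with a Johnson type rounding, cf.\ \cite{XF}.
For $\delta\le i\le k-\delta$, $s=t-i$, and $1\le u\le s$ define
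\[
\gamma_{i,u}=q^{n-i}\frac{[i+\delta-1+u]_q}{[\delta-1+u]_q},\qquad
J_{i,0}=1,\qquad J_{i,u}=\lfloor\gamma_{i,u}J_{i,u-1}\rfloor,\qquad J_i=J_{i,s}.
\]
Then $\kappa_i=\gamma_{i,1}\cdots\gamma_{i,s}\ge J_i$ and
\begin{equation}\label{eq:gamma}
q^n\le\gamma_{i,u}\le q^n/(1-q^{-(\delta-1+u)}).
\end{equation}

\begin{lemma}\label{lem:johnson}
Let $C$ be a CDC with distance $d$, let $\delta\le i\le k-\delta$, and let $Y\in\gs{\Gamma}{i}$.
At most $J_i$ codewords $U\in C$ satisfy $U\cap\Gamma=Y$.
\end{lemma}
\begin{proof}
We show by induction on $0\le u\le t-i$ that a $(t-u)$-space $W$ with $W\cap\Gamma=Y$ lies in at most $J_{i,u}$ of these codewords.
This is clear for $u=0$.
For $u\ge1$ there are $q^{n-i}[i+\delta-1+u]_q$ spaces $W'\ge W$ of dimension $t-u+1$ with $W'\cap\Gamma=Y$.
Each of the codewords through $W$ contains $[\delta-1+u]_q$ of them, and each $W'$ lies in at most $J_{i,u-1}$ of the codewords.
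This completes the induction, and $u=t-i$ gives the claim.
\end{proof}

\begin{proposition}\label{prop:upper}
For $\delta\le i\le k-\delta$ let $\theta_i=[k-i]_q/(q^{t-i}[i+1]_q[\delta-1]_q)$.
Then $\theta_i\le1/2$ and
\[
B\le\Bb-\sum_{l=1}^{\Lambda-1}\gn{n}{l\delta}(1-\theta_{l\delta})(\kappa_{l\delta}-J_{l\delta}).
\]
\end{proposition}
\begin{proof}
Consider a CDC whose codewords have type at least $\delta$, and let $x_i$ of them have type $i$.
For each codeword $U$ of type at least $\Lambda\delta$ choose a $\Lambda\delta$-space in $U\cap\Gamma$.
The chosen spaces meet pairwise in dimension at most $t-1<\Lambda\delta$.
Therefore
\begin{equation}\label{eq:tail}
\sum_{i\ge\Lambda\delta}x_i\le A_q(n,(\Lambda+1)d-2k;\Lambda\delta).
\end{equation}

Now let $i=l\delta$ with $1\le l<\Lambda$, and put $s=t-i$.
For $0\le a\le\delta-1$, a codeword of type $i+a$ contains $b_a=\gn{i+a}{i}\gn{k-i-a}{s}q^{as}$ $t$-spaces of type $i$.
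In total there are $b_0\gn{n}{i}\kappa_i$ such $t$-spaces.
For $0\le a\le\delta-2$ we have
\[
\frac{b_{a+1}}{b_a}=\frac{[i+a+1]_q}{[a+1]_q}\cdot\frac{q^s(q^{\delta-1-a}-1)}{q^{s+\delta-1-a}-1}\ge\frac{q^i}{2}\ge2,
\]
and $b_0/b_1=\theta_i$.
Thus $\theta_i\le1/2$ and $x_i+\theta_i^{-1}\sum_{a=1}^{\delta-1}x_{i+a}\le\gn{n}{i}\kappa_i$.
Lemma~\ref{lem:johnson} gives $x_i\le\gn{n}{i}J_i$, so
\[
\sum_{a=0}^{\delta-1}x_{i+a}\le\theta_i\gn{n}{i}\kappa_i+(1-\theta_i)x_i\le\gn{n}{i}\bigl(\kappa_i-(1-\theta_i)(\kappa_i-J_i)\bigr).
\]
Sum over $l$ and add \eqref{eq:tail}.
\end{proof}

For $k>d$ the rounding always has an effect.

\begin{lemma}\label{lem:defect}
If $k>d$, then $\kappa_\delta-J_\delta\ge q^{n(k-d-1)}/[\delta+1]_q$.
\end{lemma}
\begin{proof}
Here $s=k-d+1\ge2$.
The number $\gamma_{\delta,1}=q^{n-\delta}(q^\delta+1)$ is an integer, and
\[
\gamma_{\delta,1}\gamma_{\delta,2}=q^{2(n-\delta)}(q^\delta+1)\,[2\delta+1]_q/[\delta+1]_q .
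\]
The denominator is coprime to $q$, and it is coprime to $[2\delta+1]_q$ because $\gcd(\delta+1,2\delta+1)=1$.
It exceeds $q^\delta+1$ because $\delta\ge2$.
So the product is not an integer, and $\gamma_{\delta,1}\gamma_{\delta,2}-J_{\delta,2}\ge1/[\delta+1]_q$.
Each of the remaining $s-2$ steps multiplies this difference by at least $\gamma_{\delta,u}\ge q^n$.
\end{proof}

\section{Extensions from subspace polynomials}\label{sec:poly}

In this section we identify $\Gamma$ with $\F_{q^n}$ and, using $k\le n$, we identify $K$ with an $\F_q$-subspace of $\F_{q^n}$.
Vectors of $V$ are pairs $(p,x)\in K\times\F_{q^n}$.
The codewords are taken from the solution spaces of equations $L_Y(x)=f(p)$.

Subspace polynomials have been used to control intersections of subspaces in \cite{BEGR}.
For $v=2k$ and $k=d-1$ our codewords are the graphs of the maps in a constant rank code of the kind studied in \cite{GY}.
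The idea of adding graphs of maps of small rank to an LMRD is due to Xu and Chen \cite{XC}.

\begin{proposition}\label{prop:poly}
Let $1\le i\le t$ and $s=t-i$.
There is a CDC with distance $d$, all of whose codewords have type $i$, of size $\gn{n}{i}$ if $s=0$ and of size at least
\[
\gn{n}{i}\Bigl(q^{ns}-1-[i]_q\,(q^{n(s-1)}-1)\Bigr)\qquad\text{if } s\ge1.
\]
\end{proposition}
\begin{proof}
Let $Y\in\gs{\Gamma}{i}$.
Each of the $[i]_q$ hyperplanes $Y_0$ of $Y$ gives a factorization $L_Y=gL_{Y_0}$ with $\deg g=1$.
Call $f\in\R$ \emph{admissible for $Y$} if $f\notin g\R$ for all these $g$.
If $s=0$, let $\mathcal F_Y$ consist of the identity $x$, which is admissible.
If $s\ge1$, let $\mathcal F_Y$ consist of all admissible $f$ with $\deg f<s$.
In this case each $g$ excludes $0$ and $q^{n(s-1)}-1$ nonzero polynomials.

For $f\in\mathcal F_Y$ the space
\[
\hat U(Y,f)=\{(p,x)\in K\times\F_{q^n}\mid L_Y(x)=f(p)\}
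\]
is the kernel of a linear map from a $(k+n)$-space to an $n$-space.
So it has dimension at least $k$, and it meets $\Gamma$ in $Y$.
Choose a $k$-space $U(Y,f)$ with $Y\le U(Y,f)\le\hat U(Y,f)$.
It remains to show that $W=\hat U(Y,f)\cap\hat U(Y',f')$ has dimension at most $t-1$ if $(Y,f)\ne(Y',f')$.

Let $Z=Y\cap Y'$ and $j=\dim Z$.
Write $L_{Y+Y'}=uL_Y=u'L_{Y'}$, where $u$ and $u'$ are monic of degree $i-j$, and put $w=uf-u'f'$.
Then $\deg w\le t-1-j$.
For $s\ge1$ this is immediate, and for $s=0$ the leading terms cancel.
Every $(p,x)\in W$ satisfies $w(p)=0$, and $W\cap\Gamma=Z$.
So $\dim W\le j+(t-1-j)$, provided that $w\ne0$.

Suppose that $w=0$.
If $Y=Y'$, this gives $f=f'$, which is excluded.
So $Z$ lies in a hyperplane $Y_0$ of $Y$, and we write $L_Y=gL_{Y_0}$.
In a skew field containing $\R$ we have
\[
\lambda:=L_Y^{-1}f=L_{Y+Y'}^{-1}\,uf=L_{Y+Y'}^{-1}\,u'f'=L_{Y'}^{-1}f'.
\]
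Since $L_{Y_0}\in\R L_Z$, there are $a,a'\in\R$ with $L_{Y_0}=aL_Y+a'L_{Y'}$.
Hence $f=gL_{Y_0}\lambda=g(af+a'f')\in g\R$, which contradicts the admissibility of $f$.
\end{proof}

\section{Extensions from hypergraph matchings}\label{sec:match}

We first treat the last summand of \eqref{eq:kurz}.
Since optimal CDCs are unknown in general, we have to extend an arbitrary code in $\Gamma$.

\begin{proposition}\label{prop:top}
Let $t\le i\le k$, let $n$ be large, and let $\Gamma$ have codimension greater than $k-i$ in a space $V'$.
For every CDC $E\subseteq\gs{\Gamma}{i}$ with distance $2(i-t+1)$ there are $k$-spaces $U_Y\le V'$, $Y\in E$, at pairwise distance at least $d$ and with $U_Y\cap\Gamma=Y$.
\end{proposition}
\begin{proof}
Put $e=k-i$.
The case $e=0$ is trivial, so let $e\ge1$.
We may assume that $\Gamma$ has codimension $e+1$.
Choose $U_Y$ uniformly among the $[e+1]_q\,q^{(n-i)e}$ $k$-spaces that meet $\Gamma$ in $Y$.
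Let $X_Y$ be the set of $t$-spaces of $U_Y$ that do not lie in $\Gamma$.
No $t$-space of $\Gamma$ lies in two members of $E$, so it suffices to make the $X_Y$ pairwise disjoint.
We check the conditions of Lemma~\ref{lem:select}.

Let $S$ be a subspace of type $j$ and dimension $j+r$ with $r\ge1$.
By \eqref{eq:incl},
\[
\Pr[S\le U_Y]=\frac{[e+1-r]_q}{[e+1]_q}\,q^{-(n-i)r}=O(q^{-n})
\]
if $S\cap\Gamma\le Y$, and otherwise the probability is $0$.
If $\dim S=t$, then $r=t-j$, and \eqref{eq:packing} together with $2\le q$ gives
\[
\sum_{Y\in E}\Pr[S\le U_Y]\le\frac{q^r[e+1-r]_q}{[e+1]_q}=1-\frac{[r]_q}{[e+1]_q}\le1-\frac1{[e+1]_q}.
\]
If $S$ is the sum of two distinct $t$-spaces, then $r\ge1+\max\{t-j,0\}$.
At most $(2q^{n-i})^{\max\{t-j,0\}}$ members of $E$ contain $S\cap\Gamma$, so $\sum_Y\Pr[S\le U_Y]=O(q^{-n})$.
\end{proof}

The other summands of \eqref{eq:kurz} can be reached asymptotically.
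We argue as Blackburn and Etzion \cite{BE} did for $A_q(v,d;k)$, except that our hypergraph is not regular.

\begin{lemma}\label{lem:approx}
There is an $\varepsilon=\varepsilon(q,k)>0$ such that, for $\delta\le i\le k-\delta$ and large $n$, some CDC with distance $d$ consists of at least $(1-q^{-\varepsilon n})\gn{n}{i}\kappa_i$ codewords of type $i$.
\end{lemma}
\begin{proof}
Take the $t$-spaces of $V$ as vertices.
Each $k$-space of type $i$ gives an edge, namely the set of its $t$-spaces, so matchings are CDCs with distance $d$.
A vertex of type $j$ is isolated unless $i-\delta+1\le j\le i$.
In this range, with $r=t-j$, its degree is
\[
D_j=\gn{n-j}{i-j}\gn{k-r}{i}q^{(n-i)(k-i-r)} .
\]
By \eqref{eq:ratio},
\[
\frac{D_{j-1}}{D_j}=\frac{q^{n-j+1}-1}{q^{i-j+1}-1}\cdot\frac{q^{k-r-i}-1}{q^{k-r}-1}\cdot q^{-(n-i)}\le2q^{-i}<1 .
\]
So the maximum degree is $D=D_i=\Theta(q^{n(\delta-1)})$.
Each edge has $\gn{k-i}{t-i}$ vertices of type $i$, and double counting shows that there are $D\gn{n}{i}\kappa_i$ edges.
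Two vertices span a space of dimension at least $t+1$, so the codegrees are $O(q^{n(\delta-2)})$.
Apply Lemma~\ref{lem:DP}(ii) with $\beta=1/\delta$.
\end{proof}

For $k=d$ the bound can be attained only if the codewords through each $Y\in\gs{\Gamma}{\delta}$ cover all vectors outside $\Gamma$.
Such a cover has about $q^n$ codewords, too many for one edge in Lemma~\ref{lem:DP}.
We therefore build it from a bounded number of orbits of a large group, and we replace $t$-spaces by orbits of $t$-spaces.
The group has to depend on $Y$.

\begin{lemma}\label{lem:groups}
Let $k=d$ and let $n$ be large.
To each $Z\le\Gamma$ with $\dim Z\le\delta$ one can assign subspaces $\Gamma_Z\le\Gamma$ and $G_Z\le\Hom(K,\Gamma_Z)$ with the following properties.
\begin{enumerate}
\item[(i)] $Z\cap\Gamma_Z=0$, and $k+\delta\le n-\dim\Gamma_Z=O(1)$.
\item[(ii)] For each $p\in K\setminus\{0\}$, the map $g\mapsto g(p)$ is a bijection $G_Z\to\Gamma_Z$.
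\item[(iii)] If $Z\le Y$, then $G_Y\le G_Z$ and $\#G_Z/\#G_Y\le q^{k\delta}$.
\item[(iv)] For fixed $Z$, the average of $\#G_Z/\#G_Y$ over all $\delta$-spaces $Y$ with $Z\le Y\le\Gamma$ is at most $3/2$.
\end{enumerate}
\end{lemma}
\begin{proof}
Put $h=k\delta+\delta+1$.
Write $\Gamma=\Gamma_0\oplus\Gamma_1\oplus\dots\oplus\Gamma_\rho$, where $h\le\dim\Gamma_0<h+k$ and $\dim\Gamma_\ell=k$ for $\ell\ge1$.
For $\ell\ge1$ identify $K$ and $\Gamma_\ell$ with $\F_{q^k}$, and let $G_\ell\le\Hom(K,\Gamma_\ell)$ be the space of multiplications by field elements.
Let $I(Z)$ be the set of all $\ell\ge1$ such that some vector of $Z$ has its first nonzero component in $\Gamma_\ell$.
Vectors belonging to different $\ell$ are independent, so $\#I(Z)\le\delta$.
Let $\Gamma_Z$ and $G_Z$ be the direct sums of the $\Gamma_\ell$ and of the $G_\ell$ over all $\ell\ge1$ with $\ell\notin I(Z)$.
Then (i)--(iii) follow from the definitions.

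For (iv) let $\Gamma_+=\Gamma_1\oplus\dots\oplus\Gamma_\rho$ and $j=\dim Z$.
The set $I(Y)$ depends only on $Y\cap\Gamma_+$.
Hence $G_Y=G_Z$ unless $Y/Z$ contains a nonzero vector of $(Z+\Gamma_+)/Z$.
The latter space has codimension at least $h-j$ in $\Gamma/Z$.
For uniformly random $Y$ this event therefore has probability at most $q^{\delta-j}q^{-(h-j)}=q^{-k\delta-1}$.
By (iii) the average is at most $1+1/q$.
\end{proof}

\begin{proposition}\label{prop:equal}
If $k=d$ and $n$ is large, then there is a CDC with distance $d$ consisting of $\gn{n}{\delta}q^{n-\delta}(q^\delta+1)$ codewords of type $\delta$.
\end{proposition}
\begin{proof}
Here $k=2\delta$ and $t=\delta+1$.

\medskip\noindent\emph{The codewords through $Y$.}
Let $Y\in\gs{\Gamma}{\delta}$ and $w=n-\delta-\dim\Gamma_Y$, so that $k\le w=O(1)$.
Identify a complement of $Y\oplus\Gamma_Y$ in $\Gamma$ with $\F_{q^w}$ and embed $K$ into this field.
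Multiplication by $u\in\F_{q^w}$ gives $c_u\in\Hom(K,\Gamma)$, and $(c_u-c_{u'})(p)\notin Y+\Gamma_Y$ for $u\ne u'$ and $p\ne0$.

Fix a $\delta$-spread of $K$, that is, a set of $q^\delta+1$ pairwise trivially intersecting $\delta$-spaces.
Let $\mathcal S$ be its image under a random element of $\mathrm{GL}(K)$.
Choose $f\in\Hom(K,\Gamma)$ and, for each $u$, a map $f_u\in\Hom(K,\Gamma_Y)$.
All these choices are uniform and independent.
Each $F_u=f+c_u+f_u$ is then uniform in $\Hom(K,\Gamma)$.
Put
\[
C_Y=\{\langle Y,P,F_u+g\rangle\mid P\in\mathcal S,\ u\in\F_{q^w},\ g\in G_Y\}.
\]
If $(u,g)\ne(u',g')$ and $p\ne0$, then $(F_u+g-F_{u'}-g')(p)\notin Y$.
This follows from the choice of the $c_u$ if $u\ne u'$, and from Lemma~\ref{lem:groups}(i) and (ii) if $u=u'$.
So $C_Y$ always consists of $(q^\delta+1)q^w\#G_Y=(q^\delta+1)q^{n-\delta}$ spaces that meet pairwise in $Y$.

A $t$-space in a member of $C_Y$ has type between $1$ and $\delta$, and if its type is $\delta$, then it determines $Y$.
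It remains to make the choices so that no $t$-space of type between $1$ and $\delta-1$ is covered by two different $C_Y$.

\medskip\noindent\emph{Classes of $t$-spaces.}
Such a $t$-space has the form $\langle Z,R,\varphi\rangle$ with $j=\dim Z$ and $r=\dim R=\delta+1-j\ge2$.
Its \emph{class} is $b=\{\langle Z,R,\varphi+g\rangle\mid g\in G_Z\}$.
The classes partition these $t$-spaces.
Let $X_Y$ be the set of classes that have an element covered by $C_Y$.
We use Lemma~\ref{lem:select} to make the $X_Y$ pairwise disjoint.

Since $G_Y\le G_Z$ for $Z\le Y$, the classes met by $\langle Y,P,F_u+g\rangle$ do not depend on $g\in G_Y$.
Hence $\#X_Y\le(q^\delta+1)q^w\gn{k}{t}=O(1)$.
All probabilities have a common denominator of the form $\#\mathrm{GL}(K)\cdot q^{O(n)}$.
By \eqref{eq:incl}, $b\in X_Y$ holds iff $Z\le Y$, the space $R$ lies in an element of $\mathcal S$, and for some $u$ the event
\[
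\mathcal E_u(b):\qquad (F_u-\varphi-g)(R)\le Y\ \text{ for some } g\in G_Z
\]
occurs.
A union bound over $g$ gives
\begin{equation}\label{eq:event}
\Pr[\mathcal E_u(b)]\le\#G_Z\cdot q^{-(n-\delta)r}=O(q^{-n(r-1)}).
\end{equation}

\medskip\noindent\emph{Single classes.}
The probability that $R$ lies in an element of $\mathcal S$ is
\[
(q^\delta+1)\frac{\gn{\delta}{r}}{\gn{2\delta}{r}}=\prod_{a=1}^{r-1}\frac{q^{\delta-a}-1}{q^{2\delta-a}-1}\le q^{-\delta(r-1)} .
\]
Summing \eqref{eq:event} over the $q^w=q^{n-\delta}/\#G_Y$ values of $u$, we get
\begin{equation}\label{eq:single}
\Pr[b\in X_Y]\le\frac{\#G_Z}{\#G_Y}\,q^{-n(r-1)}=O(q^{-n})\qquad\text{for } Z\le Y.
\end{equation}
There are $\gn{n-j}{r-1}\le(2q^{n-\delta})^{r-1}$ spaces $Y$ containing $Z$.
By Lemma~\ref{lem:groups}(iv) and $q^\delta\ge4$,
\[
\sum_Y\Pr[b\in X_Y]\le\tfrac32\,(2q^{-\delta})^{r-1}\le\tfrac34 .
\]

\medskip\noindent\emph{Pairs of classes.}
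Let $b'\ne b$ be the class of $\langle Z',R',\varphi'\rangle$.
We have to show that $\sum_Y\Pr[b,b'\in X_Y]=O(q^{-n})$.
If $Z\ne Z'$, we may assume $Z'\not\le Z$.
Then only $O(q^{n(r-2)})$ spaces $Y$ contain $Z+Z'$, and \eqref{eq:single} gives the claim.

So let $Z=Z'$, and hence $\dim R'=r$.
There are $O(q^{n(r-1)})$ spaces $Y\ge Z$, and for each of them $O(1)$ pairs $(u,u')$.
We consider the event $\mathcal E_u(b)\cap\mathcal E_{u'}(b')$ in three cases.
By \eqref{eq:event}, it suffices to show in each case that $\Pr[\mathcal E_{u'}(b')\mid\mathcal E_u(b)]=O(q^{-n})$, or that the event is possible for only $O(q^{n(r-2)})$ spaces $Y$.

\emph{Case 1: $u\ne u'$.}
Given $f$ and $f_u$, the restriction of $F_{u'}$ to $R'$ is uniform on a set of size $(\#\Gamma_Y)^r=\Theta(q^{nr})$.
At most $\#G_Z\cdot q^{\delta r}=O(q^n)$ restrictions satisfy $\mathcal E_{u'}(b')$.
As $r\ge2$, the conditional probability is $O(q^{-n})$.

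\emph{Case 2: $u=u'$ and $R\ne R'$.}
Choose a hyperplane $H$ of $K$ that contains $R$ but not $R'$.
As $r\ge2$, there are $p\in(R'\cap H)\setminus\{0\}$ and $p'\in R'\setminus H$.
Condition on the restriction of $F_u$ to $H$, which decides $\mathcal E_u(b)$.
By Lemma~\ref{lem:groups}(ii), at most $q^\delta$ elements $g\in G_Z$ satisfy $(F_u-\varphi'-g)(p)\in Y$.
For each of them, $(F_u-\varphi'-g)(p')\in Y$ has probability $q^{\delta-n}$.
Again the conditional probability is $O(q^{-n})$.

\emph{Case 3: $u=u'$ and $R=R'$.}
If both events occur, then $Y$ contains
\[
Z_g=Z+(\varphi-\varphi'-g)(R)
\]
for some $g\in G_Z$.
Since $b\ne b'$, we have $Z_g\ne Z$ for all $g$.
If $\dim Z_g=j+1$, then $r\ge2$ yields a nonzero $p\in R$ with $g(p)\in(\varphi-\varphi')(p)+Z$.
By Lemma~\ref{lem:groups}(ii) this holds for only $O(1)$ elements $g$, and for each of them $Z_g$ lies in $O(q^{n(r-2)})$ spaces $Y$.
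For each of the at most $q^n$ other elements $g$, the space $Z_g$ lies in $O(q^{n(r-3)})$ spaces $Y$.
In total $O(q^{n(r-2)})$ spaces $Y$ are possible.

\medskip
Thus Lemma~\ref{lem:select} applies, and the union of the resulting sets $C_Y$ is the required code.
\end{proof}

\section{Proof of Proposition~\ref{prop:main} and final remarks}\label{sec:proof}

We have $B\le\Bb$ by Proposition~\ref{prop:upper}.
For the lower bounds we join codes of types $\delta,2\delta,\ldots,\Lambda\delta$, as Lemma~\ref{lem:layers} allows.

(a) Here $\Lambda=1$, $t=\delta$, and $\Bb=A_q(n,2;\delta)=\gn{n}{\delta}$.
Use Proposition~\ref{prop:poly} with $i=\delta$.

(b) If $k<d$, then $\Lambda=1$.
Apply Proposition~\ref{prop:top} with $i=\delta$ and $V'=V$ to an optimal code $E$.
If $k=d$, join the code of Proposition~\ref{prop:equal} with an optimal CDC of $k$-spaces in $\Gamma$.

(c) The upper bound follows from Proposition~\ref{prop:upper} and Lemma~\ref{lem:defect}.
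The subtracted term exceeds $1$, since $\gn{n}{\delta}\ge q^{\delta(\delta+1)}>2[\delta+1]_q$.
For the lower bound use Lemma~\ref{lem:approx} for the types $l\delta$ with $1\le l<\Lambda$, and Proposition~\ref{prop:top} for the type $\Lambda\delta$.

(d) Let $i=l\delta$ with $1\le l<\Lambda$, and put $s=t-i$.
Since $i\le n-\delta$, Proposition~\ref{prop:poly} gives at least $(1-q^{-\delta})\gn{n}{i}q^{ns}$ codewords of type $i$.
By \eqref{eq:gamma},
\[
q^{ns}\ge\kappa_i\prod_{a\ge\delta}(1-q^{-a})\ge(1-2q^{-\delta})\kappa_i .
\]
As $\Lambda\ge2$, the last summand of $\Bb$ is at most $(2q^{n-2\delta})^t\le q^{nt-(2\delta-1)t}$ by \eqref{eq:packing}.
The first summand is at least $q^{nt-\delta^2}$, and $t\ge\delta+1$.
So the last summand is at most $q^{-\delta}\Bb$, and
\[
B\ge(1-q^{-\delta})^2(1-2q^{-\delta})\Bb\ge(1-4q^{-\delta})\Bb. \tag*{$\square$}
\]

\begin{remark}
Let $k<d$.
Proposition~\ref{prop:top} with $i=\delta$, together with the argument for \eqref{eq:tail}, shows that
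\[
B_q(v_1,v_2,d;k)=A_q(v_2,2(d-k);d/2)
\]
whenever $v_1-v_2>k-d/2$ and $v_2$ is large in terms of $q$ and $k$.
For $d=2k-2$ the first condition reads $v_1\ge v_2+2$.
So \cite[Conjecture~4.6]{KurzNote}, which asserts this equality for $k\ge3$ and $v_1\ge v_2+2\ge k+1$, holds for large $v_2$.

The conjecture fails for $(v_1,v_2)=(2k-1,2k-3)$.
There any two codewords span the ambient space, and each codeword lies in one of the $q+1$ hyperplanes through the fixed $v_2$-space.
Hence $B_q(v_1,v_2,2k-2;k)\le q+1$, whereas $A_q(2k-3,2k-4;k-1)\ge q^{k-1}$.
\end{remark}

\section{Improved code sizes}\label{sec:sizes}

Proposition~\ref{prop:main}(a) gives
\[
A_q(v,2\delta;2\delta-1)\ge q^{(v-2\delta+1)\delta}+\gn{v-2\delta+1}{\delta}
\]
for all $q$, all $\delta\ge2$, and all $v\ge4\delta-2$.
No code containing an LMRD is larger.
This settles the three cases with $k=5$ in \cite[Table~2]{Hei}, two of which were left open there.

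Table~\ref{tab} lists these and some further binary parameters.
The lower bounds come from Proposition~\ref{prop:poly}, joined for $k=d$ with an optimal code in $\Gamma$.
The upper bounds come from Proposition~\ref{prop:upper}.
For instance, $(v,d,k)=(10,4,5)$ gives $\kappa_2=1417+\frac17$, $J_2=1417$, and $\theta_2=\frac14$.

\begin{table}[ht]
\centering
\caption{Bounds on the number $B$ of codewords that can be added to a binary LMRD.}\label{tab}
\begin{tabular}{lll|lrrrr}
$v$&$d$&$k$&LMRD&found in \cite{Hei}&$B\ge$&$B\le$&$\lfloor\Bb\rfloor$\\
\hline
10&6&5&$2^{15}$&155&155&155&155\\
11&6&5&$2^{18}$&1334&1395&1395&1395\\
12&6&5&$2^{21}$&7925&11811&11811&11811\\
9&4&4&$2^{15}$&--&4806&6201&6201\\
10&4&4&$2^{18}$&--&41034&52101&52101\\
10&4&5&$2^{20}$&--&144181&219671&219688
\end{tabular}
\end{table}

\section{Conclusion}\label{sec:conclusion}

For fixed $q$, $d$, $k$ and large $v$, the LMRD bound is attained exactly when $k\le d$, and it is asymptotically exact for all $k$.
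Two questions remain open.
First, we do not know whether $B=\Bb$ holds for all $v\ge2k$ if $k=d$ or $d/2<k<d-1$.
Second, for $k>d$ we have not determined $B$ exactly.
As $v\to\infty$, our bounds place $\Bb-B$ between constant multiples of $q^{(t-2)n}$ and $q^{(t-\varepsilon)n}$, and it is natural to ask whether the first of these is the true order.

\end{document}
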